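\documentclass[12pt,a4paper]{scrartcl}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\newcommand{\e}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\alg}{\mathcal{A}}
\newcommand{\CA}{C_{\mathrm{A}}}
\newcommand{\graphs}{\mathcal{G}(D,\CA)}
\newcommand{\inv}{\mathcal{I}}
\newcommand{\mXY}{\min\{\abs{X},\abs{Y}\}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}

\title{Lieb-Robinson bounds for long-range interacting fermions by absorption}
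\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the Lieb-Robinson bound of Teufel and Wessel for lattice fermions with polynomially decaying many-body interactions.
The known proof improves a finite-range bound through an iteration over cutoffs.
We show instead that the optimal bound, summed over the lattice, is at most an explicit quantity plus half of itself.
The resulting constant is independent of the decay parameter, whereas the known one diverges at both ends of its range.
Automorphic equivalence and the local perturbations perturb locally (LPPL) principle follow by integration, the former under a weaker decay assumption than before.
\end{abstract}

\tableofcontents

\section{Introduction}

The dynamics \(\tau_t\) of a quantum lattice system does not preserve the support of an observable, but it does so approximately.
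Lieb-Robinson bounds~\cite{LR,HK} make this quantitative.
They estimate \(\norm{[\tau_t(A),B]}\) for observables \(A\) and \(B\) living on sets \(X\) and \(Y\) at distance \(r\), and they are the main input in the theory of gapped phases~\cite{HW,BMNS,NSY}.

Suppose that the interaction terms of diameter larger than \(R\) at any given site have total strength of order \(R^{-\alpha}\), where \(\alpha\) exceeds the dimension \(D\) of the lattice.
The classical argument~\cite{HK} then gives a bound which grows exponentially in time.
An algebraic light cone was obtained by Foss-Feig et al.~\cite{FGCG} for two-body interactions and by Matsuta, Koma and Nakamura~\cite{MKN} for many-body interactions, by treating the long terms as a perturbation of the short ones.
Else, Machado, Nayak and Yao~\cite{EMNY} iterated this step and reached a spatial decay arbitrarily close to \(r^{-\alpha}\), at the price of a high power of \(\abs{X}\).
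Teufel and Wessel~\cite[Theorem~6]{TW} removed this power and included fermions and time-dependent interactions.
With \(T=v\abs{t}\) for an explicit velocity \(v\), their result reads
\begin{equation}\label{eq:TW}
\norm{[\tau_t(A),B]}
\le 2\norm{A}\norm{B}\mXY
\Bigl(\e^{T-r^{1-\sigma}}+C_\sigma\,(r+1)^{-\sigma\alpha}\,T\bigl(1+T^{D/(1-\sigma)}\bigr)\Bigr)
\end{equation}
for \(\frac{D+1}{\alpha+1}<\sigma<1\), where
\begin{equation}\label{eq:Csigma}
C_\sigma=C\,\Bigl(\sigma-\frac{D+1}{\alpha+1}\Bigr)^{-2}\frac{1}{1-\sigma}\,\Gamma\Bigl(\frac{D}{1-\sigma}\Bigr).
\end{equation}
From it they derived automorphic equivalence and LPPL.

The proof of~\eqref{eq:TW} in~\cite{TW} follows the iteration of~\cite{EMNY}.
One carries along a bound for every cutoff and tracks two spatial exponents and two functions of time.
Short and long times are treated separately, and the scheme has to be modified at the step where one exponent crosses \(-D\).
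As far as we know, this is still the only route to~\eqref{eq:TW}.
Recent works either quote the result~\cite{Li} or run the iteration again~\cite[Supplementary Material, Lemma~S4]{RSK}.

The purpose of this paper is to show that no iteration is needed.
Let \(\lambda(r)\le1\) be the \emph{best possible} function in place of the large bracket in~\eqref{eq:TW}, and let \(M\) be its sum over the lattice.
One application of Duhamel's formula gives
\begin{equation}\label{eq:idea}
\lambda(r)\le \e^{T-r/R}+2\,T\,(R+1)^{-\alpha}\,M
\qquad\text{for every }R>0 .
\end{equation}
We sum this over the sites outside a ball, with \(R\) a power of \(r\), and use \(\lambda\le1\) inside the ball.
For a radius which is polynomial in \(T\), the result is
\[
M\le\text{volume of the ball}+\text{constant}+\tfrac12M .
\]
This bounds \(M\), and~\eqref{eq:idea} turns into~\eqref{eq:TW} with a constant independent of \(\sigma\).

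Several ingredients are taken from earlier work.
Cutting the interaction at a range \(R\) goes back to~\cite{FGCG,MKN}, and the lattice sum of a Lieb-Robinson bound drives the iteration in~\cite{EMNY}.
The factor \(\abs{X}\) is kept linear by the device of~\cite{TW}, which charges each commutator to the support of the interaction term.
Self-bounding inequalities for the expected volume of a growing set are known from long-range percolation, see Trapman~\cite{Trapman} and Chatterjee and Dey~\cite[Section~5]{CD}, and \(M\) plays the role of that volume.
Our contribution is the closed inequality~\eqref{eq:idea} for the full dynamics and its solution by absorption.

Section~\ref{sec:framework} fixes the setting, which is that of~\cite{TW}.
The Lieb-Robinson bound is proved in Section~\ref{sec:LR}, with two standard steps carried out in Appendix~\ref{app:standard}.
This proof uses no outside result.
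Sections~\ref{sec:auto} and~\ref{sec:LPPL}, together with Appendix~\ref{app:flow}, recover the applications given in~\cite{TW}.
We close with comments on spin systems and the light cone in Section~\ref{sec:comments}.

\section{Mathematical framework}\label{sec:framework}

\subsection{Lattices}

For \(D\in\N_+\) and \(\CA\ge1\), let \(\graphs\) be the class of finite connected graphs \(\Lambda\) whose graph distance \(d\) satisfies
\begin{equation}\label{eq:sphere}
\abs{\{z\in\Lambda : d(x,z)=r\}}\le \CA\,r^{D-1}
\qquad\text{for all }x\in\Lambda,\ r\ge1 .
\end{equation}
A closed ball of radius \(\rho\ge0\) then contains at most \(\CA(\rho+1)^D\) sites.
Distances between sets and diameters have their usual meaning, and all supports are non-empty.
We write
\[
F_\alpha(r)=(r+1)^{-\alpha}
\qquad\text{and}\qquad
\norm{F}_\Lambda=\max_{x\in\Lambda}\sum_{z\in\Lambda}F\bigl(d(x,z)\bigr)
\quad\text{for }F\colon\N_0\to[0,\infty).
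\]

\subsection{Operator algebras}

Each site carries the same finite number of fermionic modes.
For \(X\subset\Lambda\), let \(\alg_X\) be the unital algebra of operators on Fock space generated by the creation and annihilation operators in \(X\), and let \(\alg_X^+\) be its even subalgebra.
We call \(A\in\alg_X\) and \(B\in\alg_Y\) an \emph{admissible pair} if at least one of them is even.
By the canonical anti-commutation relations, an admissible pair with \(X\cap Y=\emptyset\) commutes.

\subsection{Interactions and dynamics}

Let \(I\subset\R\) be an interval.
An \emph{interaction} \(\Phi\) assigns to each non-empty \(Z\subset\Lambda\) a continuous family of self-adjoint operators \(\Phi(Z,t)\in\alg_Z^+\), \(t\in I\).
Its decay is measured by
\[
\norm{\Phi}_{\alpha,n}
=\sup_{t\in I}\,\max_{z\in\Lambda}\sum_{Z\ni z}\frac{\abs{Z}^n\,\norm{\Phi(Z,t)}}{F_\alpha(\diam Z)},
\qquad
\norm{\Phi}_\alpha=\norm{\Phi}_{\alpha,0},
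\]
and \(\norm{\Phi(t)}_{\alpha,n}\) denotes the same expression at a fixed time.
An \emph{on-site Hamiltonian} is a sum \(H_0(t)=\sum_z h_z(t)\) of continuous self-adjoint terms \(h_z(t)\in\alg^+_{\{z\}}\), on whose size we assume nothing.
The Hamiltonian and the velocity are
\[
H(t)=H_0(t)+\sum_{Z\subset\Lambda}\Phi(Z,t)
\qquad\text{and}\qquad
v=\max\bigl\{2\e\,\norm{F_\alpha}_\Lambda\norm{\Phi}_\alpha,\ \norm{\Phi}_{\alpha,1}\bigr\},
\]
and we always assume \(v<\infty\).
The velocity enters only through the two bounds
\begin{equation}\label{eq:v}
\sum_{Z\ni z}\abs{Z}\,\norm{\Phi(Z,t)}\le\frac{v}{2\e}
\qquad\text{and}\qquad
\sum_{\substack{Z\ni z\\ \diam Z>R}}\abs{Z}\,\norm{\Phi(Z,t)}\le v\,F_\alpha(R).
\end{equation}
The second is immediate from the definition of \(\norm{\Phi}_{\alpha,1}\).
For the first, write the sum as \(\sum_y\sum_{Z\ni y,z}\norm{\Phi(Z,t)}\le\sum_yF_\alpha(d(y,z))\norm{\Phi}_\alpha\).

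The \emph{dynamics} of \(H\) is \(\tau_{t,s}(A)=U(t,s)^*A\,U(t,s)\), where \(\I\,\partial_tU(t,s)=H(t)U(t,s)\) and \(U(s,s)=\mathbf 1\).
Since \(\tau_{s,t}\) is the inverse of \(\tau_{t,s}\), we have the symmetry
\begin{equation}\label{eq:symmetry}
\norm{[\tau_{t,s}(A),B]}=\norm{[\tau_{s,t}(B),A]} .
\end{equation}
We denote by \([s,t]\) the closed interval between \(s\) and \(t\), in whichever order they come.

\section{Lieb-Robinson bounds for time-dependent long-range interactions}\label{sec:LR}

In this section \(\alpha>D\) and \(\Lambda\in\graphs\), and \(C\) stands for constants which depend only on \(D\), \(\CA\) and \(\alpha\).

We start from two standard facts, both proved in Appendix~\ref{app:standard}.
The first is Duhamel's formula for the effect of deleting interaction terms.

\begin{lemma}\label{lem:duhamel}
Let \(\mathcal Z\) be a family of subsets of \(\Lambda\), and let \(\tau'\) be the dynamics of \(H'=H-\sum_{Z\in\mathcal Z}\Phi(Z)\).
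Then, for all \(A\in\alg_\Lambda\) and \(s,t\in I\),
\[
\norm{\tau_{t,s}(A)-\tau'_{t,s}(A)}
\le\int_{[s,t]}\sum_{Z\in\mathcal Z}\norm{[\tau_{t,\theta}(A),\Phi(Z,\theta)]}\dd\theta .
\]
\end{lemma}

The second is the finite-range bound of~\cite{MKN}, in the form used in~\cite{TW}.
For \(R>0\), let \(\tau^R\) be the dynamics obtained by deleting all terms with \(\diam Z>R\).

\begin{proposition}\label{prop:finite}
For all admissible pairs \(A\in\alg_X\), \(B\in\alg_Y\), all \(s,t\in I\) and all \(R>0\),
\[
\norm{[\tau^R_{t,s}(A),B]}\le2\norm{A}\norm{B}\mXY\,\e^{v\abs{t-s}-d(X,Y)/R}.
\]
\end{proposition}

Now fix \(s,t\in I\) and put \(T=v\abs{t-s}\).
For \(r\in\N_0\), let \(\lambda(r)\) be the smallest non-negative number such that
\begin{equation}\label{eq:lambda}
\norm{[\tau_{t',s'}(A),B]}\le2\norm{A}\norm{B}\mXY\,\lambda(r)
\end{equation}
for all \(s',t'\in[s,t]\) and all admissible pairs with \(d(X,Y)=r\).
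Clearly \(\lambda\le1\), and therefore
\[
M:=\norm{\lambda}_\Lambda\le\abs{\Lambda}<\infty .
\]

\begin{lemma}\label{lem:closed}
For all \(r\in\N_0\) and \(R>0\) it holds that \(\lambda(r)\le\e^{T-r/R}+2\,T\,F_\alpha(R)\,M\).
\end{lemma}

\begin{proof}
Let \(A,B,s',t'\) be as in~\eqref{eq:lambda}, with \(\norm{A}=\norm{B}=1\).
By~\eqref{eq:symmetry} we may assume \(\abs{X}\le\abs{Y}\).
Each \(\Phi(Z,\theta)\) is even and so forms an admissible pair with \(A\), and \(d(X,Z)=d(x,z)\) for some \(x\in X\) and \(z\in Z\).
Hence, for \(\theta\in[s',t']\),
\[
\norm{[\tau_{t',\theta}(A),\Phi(Z,\theta)]}
\le2\,\abs{Z}\,\norm{\Phi(Z,\theta)}\sum_{x\in X}\sum_{z\in Z}\lambda\bigl(d(x,z)\bigr).
\]
We sum over all \(Z\) with \(\diam Z>R\), first at fixed \(z\) using~\eqref{eq:v}, and then over \(z\) and \(x\).
The result is at most \(2\,v\,F_\alpha(R)\,\abs{X}\,M\), so Lemma~\ref{lem:duhamel} gives
\[
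\norm{\tau_{t',s'}(A)-\tau^R_{t',s'}(A)}\le2\,\abs{X}\,T\,F_\alpha(R)\,M .
\]
Together with Proposition~\ref{prop:finite} we obtain
\begin{align*}
\norm{[\tau_{t',s'}(A),B]}
&\le\norm{[\tau^R_{t',s'}(A),B]}+2\,\norm{\tau_{t',s'}(A)-\tau^R_{t',s'}(A)}\\
&\le2\,\abs{X}\bigl(\e^{T-r/R}+2\,T\,F_\alpha(R)\,M\bigr).\qedhere
\end{align*}
\end{proof}

The corresponding steps \cite[Lemma~1]{EMNY} and \cite[Lemma~3]{TW} have the truncated dynamics in the error term, and thus relate the bound at one cutoff to the bound at another.
In Lemma~\ref{lem:closed} the same function \(\lambda\) appears on both sides, and we can solve for \(M\).
To this end let
\[
\kappa=\frac{\alpha-D}{\alpha+1}\in(0,1),
\qquad\text{so that}\qquad
(1-\kappa)\,\alpha=D+\kappa .
\]

\begin{lemma}\label{lem:absorb}
It holds that \(M\le C\,(1+T^{D/\kappa})\).
\end{lemma}

\begin{proof}
Let \(\rho\) be the smallest positive integer with \(\rho^\kappa\ge4\,\CA T/\kappa\).
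For \(r>\rho\) we have \(T\le r^\kappa/2\), and Lemma~\ref{lem:closed} with \(R=r^{1-\kappa}\) yields
\[
\lambda(r)\le\e^{-r^\kappa/2}+2\,T\,M\,r^{-D-\kappa}.
\]
For \(r\le\rho\) we use \(\lambda(r)\le1\).
Summing with the help of~\eqref{eq:sphere} gives
\[
M\le\CA(\rho+1)^D+\CA\sum_{r\ge1}r^{D-1}\e^{-r^\kappa/2}+2\,\CA\,T\,M\sum_{r>\rho}r^{-1-\kappa}.
\]
The middle term is a constant \(C\).
The last sum is at most \(\rho^{-\kappa}/\kappa\), so the last term is at most \(M/2\) by the choice of \(\rho\).
As \(M\) is finite, it follows that \(M\le2\,\CA(\rho+1)^D+2\,C\).
It remains to note that \(\rho\le1+(4\,\CA T/\kappa)^{1/\kappa}\).
\end{proof}

The two lemmas combine to the main result.

\begin{theorem}\label{thm:main}
Let \(D\in\N_+\), \(\CA\ge1\) and \(\alpha>D\).
There is a constant \(C>0\) such that the following holds for every \(\Lambda\in\graphs\), interval \(I\), interaction \(\Phi\) and on-site Hamiltonian \(H_0\).
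Let \(A\in\alg_X\) and \(B\in\alg_Y\), with \(A\) or \(B\) even, let \(s,t\in I\), and put \(r=d(X,Y)\) and \(T=v\abs{t-s}\).
Then, for all \(R>0\),
\begin{equation}\label{eq:main-R}
\norm{[\tau_{t,s}(A),B]}
\le2\norm{A}\norm{B}\mXY
\Bigl(\e^{T-r/R}+C\,(R+1)^{-\alpha}\,T\bigl(1+T^{D/\kappa}\bigr)\Bigr),
\end{equation}
and, for all \(\sigma\) with \(\frac{D+1}{\alpha+1}\le\sigma<1\),
\begin{equation}\label{eq:main-sigma}
\norm{[\tau_{t,s}(A),B]}
\le2\norm{A}\norm{B}\mXY
\Bigl(\e^{T-r^{1-\sigma}}+C\,(r+1)^{-\sigma\alpha}\,T\bigl(1+T^{D/(1-\sigma)}\bigr)\Bigr).
\end{equation}
\end{theorem}

\begin{proof}
Inserting Lemma~\ref{lem:absorb} into Lemma~\ref{lem:closed} gives~\eqref{eq:main-R}.
The bound~\eqref{eq:main-sigma} is trivial for \(r=0\).
For \(r\ge1\) choose \(R=r^\sigma\).
Then \(R+1\ge(r+1)^\sigma\), and \(T^{D/\kappa}\le1+T^{D/(1-\sigma)}\) because \(1-\sigma\le\kappa\).
\end{proof}

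The factor multiplying \(C\) in~\eqref{eq:Csigma} is at least \(1/2\), since \(\Gamma\ge1/2\) on \([1,\infty)\).
Thus~\eqref{eq:main-sigma} contains~\cite[Theorem~6]{TW}, with the same hypotheses, velocity and prefactor.
In addition, it includes the lower endpoint for \(\sigma\), and its constant does not depend on \(\sigma\).

For the applications, another choice of \(R\) is more convenient, as it separates time from distance.

\begin{corollary}\label{cor:poly}
In the setting of Theorem~\ref{thm:main}, and with \(p=1+\alpha+D/\kappa\),
\[
\norm{[\tau_{t,s}(A),B]}\le C\,\norm{A}\norm{B}\mXY\,(1+T)^p\Bigl(\frac{\log(r+2)}{r+1}\Bigr)^{\alpha}.
\]
\end{corollary}

\begin{proof}
Again only \(r\ge1\) needs an argument.
Apply~\eqref{eq:main-R} with \(R=r/L\), where \(L=1+T+\alpha\log(r+1)\).
Then \(\e^{T-r/R}\le F_\alpha(r)\) and \(F_\alpha(R)\le L^\alpha F_\alpha(r)\), while \(L\le C\,(1+T)\log(r+2)\).
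\end{proof}

\section{Automorphic equivalence}\label{sec:auto}

We now turn to the spectral flow of~\cite{HW,BMNS}.
Given \(g>\delta\ge0\), fix a real function \(W\) with \(\int\abs{W(u)}(1+\abs{u})^m\dd u<\infty\) for all \(m\in\N_0\) and
\begin{equation}\label{eq:W}
\int_\R W(u)\,\e^{\I\omega u}\dd u=
\begin{cases}
\I/\omega&\text{if }\abs{\omega}\ge g,\\
0&\text{if }\abs{\omega}\le\delta .
\end{cases}
\end{equation}
Such functions exist, see Appendix~\ref{app:flow}.
The \emph{quasi-local inverse Liouvillian} of a time-independent Hamiltonian \(H\) is
\[
\inv_H(A)=\int_\R W(u)\,\e^{\I Hu}A\,\e^{-\I Hu}\dd u .
\]
From here on we assume \(v\le v_*\) for a fixed \(v_*\).
Constants may now also depend on \(v_*\), \(W\) and the exponents in the respective statement, but never on \(\Lambda\) or otherwise on \(H\).

Since \(W\) has all moments, we can integrate Corollary~\ref{cor:poly} against \(\abs{W}\).
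For every \(\gamma\in(0,\alpha)\) and all admissible pairs, this gives
\begin{equation}\label{eq:inv}
\norm{[\inv_H(A),B]}\le C\,\norm{A}\norm{B}\mXY\,F_\gamma\bigl(d(X,Y)\bigr).
\end{equation}
In Appendix~\ref{app:flow} we convert this into a bound on interactions.

\begin{proposition}\label{prop:inv}
Let \(n\in\N_0\), \(\beta>0\) and \(\alpha>(n+1)D+\beta\).
If \(K=\sum_Z\Phi_K(Z)\) for a time-independent interaction \(\Phi_K\), then \(\inv_H(K)=\sum_Z\Psi(Z)\) for an interaction \(\Psi\) with
\[
\norm{\Psi}_{\beta,n}\le C\,\norm{\Phi_K}_{\beta,n+1}.
\]
\end{proposition}

This is~\cite[Proposition~8]{TW}, where \(\alpha>(n+1)D+1+\beta\) is required.
The gain of one power comes from localizing on dyadic scales.
We apply the proposition to paths of gapped Hamiltonians.

\begin{assumption}\label{ass:gap}
Let \(I=[0,1]\), let \(\Phi\) be continuously differentiable in time, and let \(H_0\) be constant.
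There are continuous functions \(f_-\le f_+\) on \(I\) such that, for each \(s\), neither \(f_-(s)\) nor \(f_+(s)\) is an eigenvalue of \(H(s)\), and the eigenvalues in \([f_-(s),f_+(s)]\) have distance at least \(g\) from all others.
\end{assumption}

Let \(P(s)\) be the spectral projection of \(H(s)\) for this interval.
By the Riesz formula it is continuously differentiable, and so its rank is constant.
It satisfies the well-known equation~\cite{HW,BMNS}
\begin{equation}\label{eq:flow}
\dot P(s)=-\I\,[G(s),P(s)]
\qquad\text{with}\qquad
G(s)=-\inv_{H(s)}\bigl(\dot H(s)\bigr),
\end{equation}
whose derivation we recall in Appendix~\ref{app:flow}.

\begin{theorem}\label{thm:auto}
Let \(n\in\N_0\), \(\beta>0\) and \(\alpha>(n+1)D+\beta\), and suppose that Assumption~\ref{ass:gap} holds.
Let \(V\) solve \(\I\dot V=GV\) with \(V(0)=\mathbf 1\).
Then \(P(s)=V(s)P(0)V(s)^*\), and \(G\) is given by an interaction \(\Psi\) with \(\norm{\Psi(s)}_{\beta,n}\le C\,\norm{\dot\Phi(s)}_{\beta,n+1}\).
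\end{theorem}

\begin{proof}
By~\eqref{eq:flow}, the derivative of \(V^*PV\) vanishes.
The interaction \(\Psi(s)\) is provided by Proposition~\ref{prop:inv} for \(H(s)\) and \(K=-\dot H(s)\).
Its terms, as constructed in Appendix~\ref{app:flow}, are continuous in \(s\) by dominated convergence.
\end{proof}

\section{Local perturbations perturb locally}\label{sec:LPPL}

If the Hamiltonian changes only in a region \(X\), then~\eqref{eq:inv} and~\eqref{eq:flow} already control the change of expectation values away from \(X\).
We recover~\cite[Theorem~10]{TW}.

\begin{theorem}\label{thm:LPPL}
Let \(\alpha>D\) and \(0<\varepsilon<\alpha-D\).
Suppose that Assumption~\ref{ass:gap} holds and that \(\dot\Phi(Z,\cdot)=0\) unless \(Z\subset X\).
Then, for \(A\in\alg_Y\), \(s\in I\) and \(r=d(X,Y)\),
\begin{multline*}
\abs[\big]{\Tr\bigl(P(s)A\bigr)-\Tr\bigl(P(0)A\bigr)}\\
\le C\,s\,\rank\bigl(P(0)\bigr)\,\abs{Y}\,\norm{A}\,
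\min\Bigl\{\sup_{t\in I}\norm{\dot H(t)}\,F_{\alpha-\varepsilon}(r),\ \norm{\dot\Phi}_{0,1}\,F_{\alpha-D-\varepsilon}(r)\Bigr\}.
\end{multline*}
\end{theorem}

\begin{proof}
By~\eqref{eq:flow} we have \(\Tr(\dot PA)=\I\Tr(P[G,A])\), so it suffices to bound \(\norm{[G,A]}\) at each time.
Let \(\gamma=\alpha-\varepsilon>D\).
Since \(\dot H\in\alg_X^+\), the first bound follows directly from~\eqref{eq:inv}.
For the second we apply~\eqref{eq:inv} to each term of \(\dot H\) and get
\[
\norm{[G,A]}
\le C\norm{A}\sum_{Z\subset X}\abs{Z}\,\norm{\dot\Phi(Z)}\,F_\gamma\bigl(d(Z,Y)\bigr)
\le C\norm{A}\,\norm{\dot\Phi}_{0,1}\sum_{y\in Y}\sum_{z\in X}F_\gamma\bigl(d(z,y)\bigr).
\]
By~\eqref{eq:sphere}, the sum over \(z\) is at most \(\CA\sum_{k\ge r}(k+1)^{D-1-\gamma}\le C\,F_{\gamma-D}(r)\).
\end{proof}

\section{Comments on spin systems and the light cone}\label{sec:comments}

Parity was used in the proof of Theorem~\ref{thm:main} only to make operators with disjoint supports commute.
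All statements therefore hold for spin systems with no restriction on \(A\) and \(B\).
In Appendix~\ref{app:flow} one then takes the normalized partial trace as conditional expectation.

The bound~\eqref{eq:main-R} can be made small once \(r\) is large compared with \(1+T^{(\alpha+1)/(\alpha-D)}\).
This is the light cone of~\cite{MKN,EMNY,TW}, and we do not improve its exponent.
Sharper light cones for spin systems with few-body interactions are obtained by multiscale arguments in~\cite{KS,TGB}, and linear light cones for a class including fermions are announced in~\cite{RWW}.

\appendix

\section{Proofs of Duhamel's formula and the finite-range bound}\label{app:standard}

\begin{proof}[Proof of Lemma~\ref{lem:duhamel}]
The definition of the dynamics gives
\begin{equation}\label{eq:ode}
\partial_\theta\,\tau_{t,\theta}(A)=-\I\,[H(\theta),\tau_{t,\theta}(A)]
\qquad\text{and}\qquad
\partial_\theta\,\tau'_{\theta,s}(O)=\I\,\tau'_{\theta,s}\bigl([H'(\theta),O]\bigr).
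\end{equation}
Hence the function \(\theta\mapsto\tau'_{\theta,s}(\tau_{t,\theta}(A))\) has a derivative of norm \(\norm{[H(\theta)-H'(\theta),\tau_{t,\theta}(A)]}\).
Its values at \(s\) and \(t\) are \(\tau_{t,s}(A)\) and \(\tau'_{t,s}(A)\).
\end{proof}

The next proof is the classical recursion of~\cite{LR,HK}.
We obtain it from Duhamel's formula by deleting terms, as is also done in~\cite{RWW}.

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
Truncation preserves~\eqref{eq:v}, so we may assume that \(\Phi(Z)=0\) for \(\diam Z>R\), and then \(\tau^R=\tau\).
We show by induction on \(k\in\N_0\) that
\begin{equation}\label{eq:induction}
\norm{[\tau_{t,s}(A),B]}\le2\norm{A}\norm{B}\,\abs{Y}\,\frac{(v\abs{t-s}/\e)^k}{k!}
\end{equation}
for all \(s,t\) and all admissible pairs with \(d(X,Y)>(k-1)R\).
For \(k=0\) this is trivial.

Let \(k\ge1\), so that \(X\cap Y=\emptyset\), and let \(H'\) arise from \(H\) by deleting all \(\Phi(Z)\) with \(Z\cap Y\ne\emptyset\).
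Then \(H'(\theta)\) is the sum of an element of \(\alg^+_{\Lambda\setminus Y}\) and of on-site terms in \(\alg_Y^+\).
Thus \([H'(\theta),\cdot\,]\) preserves both \(\alg_{\Lambda\setminus Y}\) and \(\alg^+_{\Lambda\setminus Y}\), and by the first equation in~\eqref{eq:ode}, applied to \(H'\), so does \(\tau'_{t,s}\).
Consequently \(\tau'_{t,s}(A)\) commutes with \(B\), and Lemma~\ref{lem:duhamel} gives
\[
\norm{[\tau_{t,s}(A),B]}
\le2\norm{B}\int_{[s,t]}\sum_{y\in Y}\sum_{Z\ni y}\norm{[\tau_{t,\theta}(A),\Phi(Z,\theta)]}\dd\theta .
\]
Every contributing \(Z\) has \(d(X,Z)\ge d(X,Y)-R>(k-2)R\).
By the induction hypothesis and~\eqref{eq:v}, the right-hand side is at most
\[
4\norm{A}\norm{B}\,\abs{Y}\,\frac{v}{2\e}\int_{[s,t]}\frac{(v\abs{t-\theta}/\e)^{k-1}}{(k-1)!}\dd\theta ,
\]
which is the right-hand side of~\eqref{eq:induction}.

Now take \(k=\lceil d(X,Y)/R\rceil\) and use \((T/\e)^k/k!\le\e^{T-k}\) with \(T=v\abs{t-s}\).
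By~\eqref{eq:symmetry}, the factor \(\abs{Y}\) may be replaced by \(\abs{X}\).
\end{proof}

\section{The spectral flow and its locality}\label{app:flow}

This appendix is needed only for Sections~\ref{sec:auto} and~\ref{sec:LPPL}.
Apart from the dyadic scales, the constructions are the usual ones~\cite{BMNS,NSY,TW}.

To obtain \(W\), choose a smooth, real, even function \(\chi\) which vanishes near \([-\delta,\delta]\) and equals \(1\) for \(\abs{\omega}\ge g\).
Then \(\I\chi(\omega)/\omega\) and all its derivatives are square-integrable.
It is therefore the Fourier transform, normalized as in~\eqref{eq:W}, of a real function \(W\) with \(u^mW\in L^2\) for all \(m\).
The moments of \(\abs{W}\) are finite by the Cauchy-Schwarz inequality.

Next we verify~\eqref{eq:flow}.
Differentiating \(P^2=P\) shows that \(\dot P\) is off-diagonal with respect to \(P\).
Its matrix elements in an eigenbasis of \(H\) thus connect only eigenvalues at distance at least \(g\), and~\eqref{eq:W} gives \(\dot P=-\I\,\inv_H([H,\dot P])\).
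Differentiating \([H,P]=0\) gives \([H,\dot P]=-[\dot H,P]\).
Since \(P\) commutes with \(\e^{\I Hu}\), we conclude that \(\dot P=\I\,[\inv_H(\dot H),P]\).

To localize even operators we use the conditional expectation of~\cite{NSY}.
For \(X\subset\Lambda\), let \(\mathcal U_X\) be the finite group of unitaries generated by the Majorana operators \(a+a^*\) and \(\I(a-a^*)\) of all modes outside \(X\), and put
\[
\E_X(O)=\frac{1}{\abs{\mathcal U_X}}\sum_{w\in\mathcal U_X}w\,O\,w^* .
\]
This map is a contraction and preserves self-adjointness.
Conjugation by a Majorana operator flips the sign of an even product of distinct Majorana operators if it is one of the factors, and fixes the product otherwise.
Hence \(\E_X\) maps \(\alg_\Lambda^+\) into \(\alg_X^+\).
Moreover, \(\norm{O-wOw^*}=\norm{[O,w]}\) implies
\begin{equation}\label{eq:cexp}
\norm{O-\E_X(O)}\le\sup\bigl\{\norm{[O,B]} : B\in\alg_{\Lambda\setminus X},\ \norm{B}\le1\bigr\}.
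\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:inv}]
Choose \(\gamma\) with \((n+1)D+\beta<\gamma<\alpha\).
For non-empty \(Y\subset\Lambda\) and \(j\in\N_0\), let \(Y^j=\{z\in\Lambda : d(z,Y)<2^j\}\).
The operator \(O_Y=\inv_H(\Phi_K(Y))\) is even and self-adjoint.
It is the finite sum of the self-adjoint operators \(\Delta_j(Y)\in\alg^+_{Y^j}\) given by
\[
\Delta_0(Y)=\E_{Y}(O_Y)
\qquad\text{and}\qquad
\Delta_j(Y)=\E_{Y^j}(O_Y)-\E_{Y^{j-1}}(O_Y)\quad\text{for }j\ge1 .
\]
From~\eqref{eq:inv} and~\eqref{eq:cexp}, and from \(W\in L^1\) if \(j=0\), we get
\[
\norm{\Delta_j(Y)}\le C\,2^{-j\gamma}\,\abs{Y}\,\norm{\Phi_K(Y)} .
\]
Let \(\Psi(Z)\) be the sum of all \(\Delta_j(Y)\) with \(Y^j=Z\), so that \(\sum_Z\Psi(Z)=\inv_H(K)\).
We have \(\abs{Y^j}\le\CA2^{jD}\abs{Y}\) and \(1+\diam Y^j\le2^{j+1}(1+\diam Y)\).
If \(z\in Y^j\), then \(Y\) contains one of the at most \(\CA2^{jD}\) sites \(y\) with \(d(y,z)<2^j\).
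Therefore
\begin{align*}
\sum_{Z\ni z}\frac{\abs{Z}^n\norm{\Psi(Z)}}{F_\beta(\diam Z)}
&\le C\sum_{j\ge0}2^{j(nD+\beta-\gamma)}\sum_{y:\,d(y,z)<2^j}\ \sum_{Y\ni y}\frac{\abs{Y}^{n+1}\norm{\Phi_K(Y)}}{F_\beta(\diam Y)}\\
&\le C\,\norm{\Phi_K}_{\beta,n+1}\sum_{j\ge0}2^{j((n+1)D+\beta-\gamma)},
\end{align*}
and the series converges by the choice of \(\gamma\).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BMNS}
S.~Bachmann, S.~Michalakis, B.~Nachtergaele and R.~Sims,
\emph{Automorphic equivalence within gapped phases of quantum lattice systems},
Commun. Math. Phys. \textbf{309}, 835 (2012).

\bibitem{CD}
S.~Chatterjee and P.~S.~Dey,
\emph{Multiple phase transitions in long-range first-passage percolation on square lattices},
Commun. Pure Appl. Math. \textbf{69}, 203 (2016), arXiv:1309.5757.

\bibitem{EMNY}
D.~V.~Else, F.~Machado, C.~Nayak and N.~Y.~Yao,
\emph{Improved Lieb-Robinson bound for many-body Hamiltonians with power-law interactions},
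Phys. Rev. A \textbf{101}, 022333 (2020), arXiv:1809.06369.

\bibitem{FGCG}
M.~Foss-Feig, Z.-X.~Gong, C.~W.~Clark and A.~V.~Gorshkov,
\emph{Nearly linear light cones in long-range interacting quantum systems},
Phys. Rev. Lett. \textbf{114}, 157201 (2015).

\bibitem{HK}
M.~B.~Hastings and T.~Koma,
\emph{Spectral gap and exponential decay of correlations},
Commun. Math. Phys. \textbf{265}, 781 (2006).

\bibitem{HW}
M.~B.~Hastings and X.-G.~Wen,
\emph{Quasiadiabatic continuation of quantum states: The stability of topological ground-state degeneracy and emergent gauge invariance},
Phys. Rev. B \textbf{72}, 045141 (2005).

\bibitem{KS}
T.~Kuwahara and K.~Saito,
\emph{Strictly linear light cones in long-range interacting systems of arbitrary dimensions},
Phys. Rev. X \textbf{10}, 031010 (2020).

\bibitem{Li}
K.~Li,
\emph{Local observable errors from truncating interaction tails in gapped quantum lattice systems},
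arXiv:2608.15576 (2026).

\bibitem{LR}
E.~H.~Lieb and D.~W.~Robinson,
\emph{The finite group velocity of quantum spin systems},
Commun. Math. Phys. \textbf{28}, 251 (1972).

\bibitem{MKN}
T.~Matsuta, T.~Koma and S.~Nakamura,
\emph{Improving the Lieb-Robinson bound for long-range interactions},
Ann. Henri Poincar\'e \textbf{18}, 519 (2017).

\bibitem{NSY}
B.~Nachtergaele, R.~Sims and A.~Young,
\emph{Lieb-Robinson bounds, the spectral flow, and stability of the spectral gap for lattice fermion systems},
Contemp. Math. \textbf{717}, 93 (2018), arXiv:1705.08553.

\bibitem{RSK}
C.~Rubiliani, C.~Shang and T.~Kuwahara,
\emph{Lieb-Robinson light cones in long-range bosonic systems},
arXiv:2611.00776 (2026).

\bibitem{RWW}
C.~Rubiliani, M.~Wesle and T.~Wessel,
\emph{Lieb-Robinson bounds for irreversible dynamics via adaptive Dyson expansion},
arXiv:2610.12731 (2026).

\bibitem{TW}
S.~Teufel and T.~Wessel,
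\emph{Lieb-Robinson bounds, automorphic equivalence and LPPL for long-range interacting fermions},
arXiv:2507.03319 (2025).

\bibitem{TGB}
M.~C.~Tran, A.~Y.~Guo, C.~L.~Baldwin, A.~Ehrenberg, A.~V.~Gorshkov and A.~Lucas,
\emph{Lieb-Robinson light cone for power-law interactions},
Phys. Rev. Lett. \textbf{127}, 160401 (2021), arXiv:2103.15828.

\bibitem{Trapman}
P.~Trapman,
\emph{The growth of the infinite long-range percolation cluster},
Ann. Probab. \textbf{38}, 1583 (2010), arXiv:0901.0661.

\end{thebibliography}

\end{document}
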